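\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{REG}[Theorem]{Regularity Theorem}
\newtheorem{COMP}[Theorem]{Compactness Property}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title{A short existence proof for inverse null mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Moore's existence theorem for weak solutions of inverse null mean curvature flow. A small change in the elliptic regularisation reduces the a priori estimates to explicit barriers and one maximum principle computation. The normal fields of the approximating graphs converge, and their limit calibrates both the level sets and the leaves in the jump regions. In dimensions above seven the limit is regular outside a small closed set, and we show that this set cannot be avoided.
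\end{abstract}

Let $(M^{n+1},g,K)$, $n\geq2$, be an initial data set, that is, a smooth Riemannian manifold with a smooth symmetric $2$-tensor $K$. We call it asymptotically flat if the complement of a compact set consists of finitely many ends, each with coordinates $x\in\R^{n+1}\setminus\bar B_1$ in which
\begin{equation}\label{decay}
|g_{ij}-\delta_{ij}|+r|g_{ij,k}|+r|K_{ij}|\to0\qquad\text{as }r:=|x|\to\infty.
\end{equation}
The decay conditions of \cite{M} imply \eqref{decay}.

A hypersurface with unit normal $\nu$ and mean curvature $H$ has null mean curvature $H+P$, where $P=P(\nu):=(g^{ij}-\nu^i\nu^j)K_{ij}$. Moore \cite{M} introduced the evolution
\begin{equation}\tag{$*$}
\frac{\partial F}{\partial t}=\frac{\nu}{H+P},
\end{equation}
which links inverse mean curvature flow with marginally outer trapped surfaces. If the moving surfaces bound the sets $E_t=\{u<t\}$, then $(*)$ becomes
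\begin{equation}\tag{$**$}
\dv\Bigl(\frac{\nabla u}{|\nabla u|}\Bigr)+P\Bigl(\frac{\nabla u}{|\nabla u|}\Bigr)=|\nabla u|.
\end{equation}

For $K=0$, Huisken and Ilmanen \cite{HI} constructed weak solutions of $(**)$, which may jump across regions where $u$ is constant. For general $K$ the term $P(\nu)$ must be given a meaning in those regions. A weak solution in Moore's sense therefore includes a H\"older continuous unit vector field on $(M\setminus E_0)\times\R$, normal to the level sets and to a family of hypersurfaces filling the jump regions; see Definition \ref{weak}. We prove her existence theorem in the following form.

\begin{Theorem}\label{main}
Let $(M^{n+1},g,K)$ be a complete, connected, asymptotically flat initial data set without boundary. Let $E_0\subset M$ be a nonempty precompact open set with $C^2$ boundary, and suppose $\tr K\geq0$ on $M\setminus E_0$. Then $(**)$ has a weak solution with initial condition $E_0$. It has no singular set if $n\leq6$. If $n\geq7$ it may have a singular set, in the sense of Definition \ref{weak}.
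\end{Theorem}

The statement in the arXiv version of \cite{M} mentions neither a dimension restriction nor a singular set. Read literally it is false for $n\geq7$, so the last sentence of Theorem \ref{main} is needed.

\begin{Proposition}\label{sharp}
For each $n\geq7$ there is a smooth bounded open set $E_0$ in Euclidean $\R^{n+1}$, with $K=0$, for which no weak solution without singular set exists.
\end{Proposition}

The proof in \cite{M} follows \cite{HI} in approximating $(**)$ by translating solutions of $(*)$ in $M\times\R$. It uses a parabolic interior estimate and viscosity barriers across the cut locus, builds the leaves in the jump regions point by point, and treats regular times and jump times separately. An integral estimate for the gradient of $H+P$ identifies the equation of the leaves. The closest later works, by Huisken and Wolff \cite{HW} and by Dong \cite{D}, adapt this scheme to related flows.

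We make two changes. First, with $W=\sqrt{|\nabla u|^2+\eps^2}$, we solve
\begin{equation}\tag*{$(*)_\eps$}
\dv\Bigl(\frac{\nabla u}{W}\Bigr)+P\Bigl(\frac{\nabla u}{W}\Bigr)=\frac{|\nabla u|^2}{W},
\end{equation}
where \cite{M} has $W$ on the right. The graphs no longer translate under $(*)$, but we shall only need a bound on their mean curvature. In return, $0$ and $\frac12\log r$ are subsolutions for all $\eps$ at once. Second, we pass to the limit in the normal field of the graphs, and obtain all the surfaces from that one field. It is equicontinuous because the graphs are nested, and its limit is a calibration, which gives every minimising property required.

Several ingredients are borrowed. Elliptic regularisation, the mechanism of the gradient estimate, the barrier that blows up in a collar and the use of calibrations come from \cite{HI}; see \cite{X1} for a systematic use of calibrated solutions. For $K=0$, equation $(*)_\eps$ reads $\dv(e^{-u}\nabla u/W)=0$, in the spirit of Moser's substitution \cite{Mo}. Compactness Property \ref{comp} and Lemma \ref{lebesgue} follow Chambolle, Goldman and Novaga \cite{CGN1,CGN2}. That disjoint $C^{1,\alpha}$ leaves have a H\"older normal field is a known principle; see \cite[Lemma 2.10]{X2}, and \cite{So} for minimal foliations. Lemma \ref{graphs} is De Giorgi's observation \cite{DG} that graphs gain one dimension of regularity, used for Jang's equation in \cite{E}. We use no result of \cite{M}. Like the earlier proofs, ours rests on standard elliptic theory and on the regularity theory of almost minimal boundaries.

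Section 1 solves $(*)_\eps$. Section 2 defines weak solutions and collects the facts about calibrations. Section 3 proves that the normal fields converge, and Section 4 deduces Theorem \ref{main}. Section 5 concerns only $n\geq7$: it bounds the singular set and proves Proposition \ref{sharp}.

\section{Elliptic regularisation}

Extend $r$ by $1$ to the compact part of $M$, and put $\Omega_R=\{r<R\}\setminus\bar E_0$. For $0<\eps\leq1$ and a function $u$ we write
\[
W=\sqrt{|\nabla u|^2+\eps^2},\qquad \nu=\nabla u/W,\qquad a^{ij}=g^{ij}-\nu^i\nu^j .
\]
Since $W\dv\nu=a^{ij}\nabla_i\nabla_ju$, equation $(*)_\eps$ is the case $\sigma=1$ of
\[
Q_\sigma u:=a^{ij}\bigl(\nabla_i\nabla_ju+\sigma WK_{ij}\bigr)-|\nabla u|^2=0,\qquad 0\leq\sigma\leq1 .
\]
The operator $Q_\sigma$ is elliptic, and its coefficients are smooth functions of $(x,\nabla u)$ alone. It therefore obeys the comparison principle \cite[Theorem 10.1]{GT}.

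We claim that $w=b\log r$ is a subsolution for large $r$, uniformly in $\eps$, $\sigma$ and $0\leq b\leq\frac12$. With $\theta=\nabla r/|\nabla r|$, \eqref{decay} gives
\[
|\nabla w|=br^{-1}(1+o(1)),\qquad \nabla^2w=br^{-2}\bigl(g-2\theta\otimes\theta+o(1)\bigr).
\]
Also $Wa^{ij}K_{ij}\geq-|K||\nabla w|$, because $\tr K\geq0$. Hence
\begin{equation}\label{sub}
Q_\sigma w\geq br^{-2}\bigl(n-1+|\nu|^2-b-o(1)\bigr)\geq0\qquad\text{for }r\geq r_0,
\end{equation}
if $r_0$ is large. Fix such an $r_0$ with $\bar E_0\subset\{r<r_0\}$, and set $v=\frac12\max\{\log(r/r_0),0\}$.

\begin{Proposition}\label{approx}
For all $R>r_0$ and $0<\eps\leq1$ there is a solution $u\in C^1(\bar\Omega_R)\cap C^\infty(\Omega_R)$ of $(*)_\eps$ with $u=v$ on $\partial\Omega_R$ and $u\geq v$ in $\Omega_R$. On each compact set $A\subset M\setminus E_0$ it satisfies $|\nabla u|\leq C(A)$, for all $\eps$ and all $R\geq R(A)$.
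\end{Proposition}

In the next two lemmas, $u\in C^1(\bar\Omega_R)\cap C^\infty(\Omega_R)$ solves
\begin{equation}\label{dir}
Q_\sigma u=0\ \text{ in }\Omega_R,\qquad u=\sigma v\ \text{ on }\partial\Omega_R .
\end{equation}
Constants do not depend on $\eps$ or $\sigma$, and depend on $R$ only where indicated.

\begin{Lemma}[Barriers]\label{barrier}
We have $u\geq\sigma v$ in $\Omega_R$. Moreover $|\nabla u|\leq C$ on $\partial E_0$ and $|\nabla u|\leq C(R)$ on $\{r=R\}$.
\end{Lemma}
\begin{proof}
Since $Q_\sigma0=\sigma\eps\tr K\geq0$, we have $u\geq0$. Comparison on $\{r_0\leq r\leq R\}$, using \eqref{sub}, then gives $u\geq\sigma v$.

Let $\Gamma$ be $\partial E_0$ or $\{r=R\}$, and let $\rho$ be a $C^2$ defining function near $\Gamma$, positive in $\Omega_R$. On the collar $\{0\leq\rho<\delta\}$ put
\[
\psi=-2\log(1-\rho/\delta),\qquad\lambda=2/(\delta-\rho)\geq2/\delta .
\]
Then $\nabla\psi=\lambda\nabla\rho$ and $\nabla^2\psi=\lambda\nabla^2\rho+\frac12\lambda^2\nabla\rho\otimes\nabla\rho$. As $0\leq a\leq g$,
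\[
Q_\sigma\psi\leq C(1+\lambda)-\tfrac12\lambda^2|\nabla\rho|^2<0
\]
once $\delta$ is small, depending on $\Gamma$. Thus $u-\psi$ has no interior maximum in the collar. It is constant on $\Gamma$ and tends to $-\infty$ as $\rho\to\delta$. Hence $\sigma v\leq u\leq u|_\Gamma+\psi$ in the collar, with equality on $\Gamma$, and this bounds $|\nabla u|$ on $\Gamma$.
\end{proof}

\begin{Lemma}[Gradient estimate]\label{grad}
If $\eta\in C_c^\infty(M)$ and $0\leq\eta\leq1$, then
\[
\max_{\bar\Omega_R}\eta W\leq C(\eta)+\max_{\partial\Omega_R}\eta W .
\]
\end{Lemma}
\begin{proof}
Absorb $\sigma$ into $K$, and put $w=\log W$ and $h=\dv\nu$. Differentiating $\nu$ gives
\[
\nabla_k\nu^j=a^{jl}\nabla_l\nabla_ku/W,\qquad \nabla_\nu\nu=a\nabla w .
\]
Since $a$ is positive definite, $\nabla\nu$ is similar to a symmetric matrix, so $\tr\bigl((\nabla\nu)^2\bigr)\geq h^2/(n+1)$. Every vector field satisfies
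\[
\dv(\nabla_\nu\nu)=\tr\bigl((\nabla\nu)^2\bigr)+\nabla_\nu(\dv\nu)+\Ric(\nu,\nu).
\]
Here the left side equals $a^{ij}\nabla_i\nabla_jw-h\nabla_\nu w-a(\nabla w,\nabla w)$. The equation says $h=W-\eps^2/W-P(\nu)$. So $|h-W|\leq C$ on the support of $\eta$, and
\[
\nabla_\nu h=(W+\eps^2/W)\nabla_\nu w-a^{ij}\nabla_\nu K_{ij}+2K(\nu,a\nabla w).
\]
Combining these, we find on the support of $\eta$ that
\[
a^{ij}\nabla_i\nabla_jw\geq\frac{W^2}{2(n+1)}-C(1+W)|\nabla w|-C .
\]
At a positive interior maximum of $\eta W$ we have $|\nabla w|\leq C/\eta$ and $\nabla^2w\leq C\eta^{-2}g$. Hence $(\eta W)^2\leq C(1+\eta W)$ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Fix $\eps$ and $R$, and suppose first that $\partial E_0$ is smooth. The set of $\sigma$ for which \eqref{dir} has a solution in $C^{2,\gamma}(\bar\Omega_R)$ contains $0$, with $u=0$. It is open, since the linearisation of $Q_\sigma$ has no zeroth order term. To see that it is closed, apply Lemmas \ref{barrier} and \ref{grad} with $\eta=1$ on $\bar\Omega_R$. They bound $\nabla u$, and hence $u$. The global H\"older estimate for the gradient \cite[Theorem 13.7]{GT} and the Schauder estimates then bound $u$ in $C^{2,\gamma}$. So \eqref{dir} is solvable for $\sigma=1$, and the solution is smooth.

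If $\partial E_0$ is only $C^2$, exhaust $\Omega_R$ by smooth domains whose boundaries converge in $C^2$. The two lemmas and the H\"older estimate for the gradient hold uniformly on these domains, so a subsequence of the solutions converges to a solution in $C^1(\bar\Omega_R)\cap C^\infty(\Omega_R)$.

For the last assertion, fix $\eta$ equal to $1$ on $A$ and take $R$ so large that $\eta$ is supported in $\{r<R\}$. Then only $\partial E_0$ contributes to the boundary term in Lemma \ref{grad}.
\end{proof}

Let $u_i$ be the solution for $\eps_i=1/i$ and $R_i=r_0+i$. Each $u_i$ vanishes on $\partial E_0$, which meets every component of $M\setminus E_0$. By the Arzel\`a--Ascoli theorem, after passing to a subsequence,
\begin{equation}\label{limit}
u_i\to u\quad\text{locally uniformly on }M\setminus E_0,
\end{equation}
where $u$ is locally Lipschitz, $u\geq v$, and $u=0$ on $\partial E_0$.

\section{Weak solutions and calibrations}

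Give $M\times\R$ the metric $\bar g=g+dz^2$. For a locally Lipschitz function $U$ and a vector field $\bar\nu$ with horizontal part $\nu$, set
\[
\mathcal J^A_{U,\bar\nu}(F)=|\partial^*F\cap A|-\int_{F\cap A}\bigl(|\bar\nabla U|-P(\nu)\bigr).
\]
A set $E$ of locally finite perimeter \emph{minimises $\mathcal J_{U,\bar\nu}$ in $D$} if $\mathcal J^A_{U,\bar\nu}(E)\leq\mathcal J^A_{U,\bar\nu}(F)$ whenever $A\subset D$ is compact and contains $E\Delta F$. Conditions (i)--(iv) below are Moore's definition \cite{M}.

\begin{Definition}\label{weak}
A pair $(U,\bar\nu)$ is a weak solution of $(**)$ with initial condition $E_0$ if the following hold for some $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] $U(x,z)=u(x)$, where $u\in C^{0,1}_\loc(M)$ is negative in $E_0$, zero on $\partial E_0$, nonnegative on $M\setminus E_0$, and tends to $+\infty$ at infinity.
\item[(ii)] $\bar\nu$ is a unit vector field on $(M\setminus E_0)\times\R$, independent of $z$ and of class $C^{0,\alpha}_\loc$.
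\item[(iii)] For every $t>0$, the set $\tilde E_t=\{U<t\}$ minimises $\mathcal J_{U,\bar\nu}$ in $(M\setminus E_0)\times\R$, and $\bar\nu$ is the normal to $\partial\tilde E_t$ at each of its points.
\item[(iv)] For every $t_0\geq0$, each point $X_0$ of the interior $\tilde{\mathcal K}_{t_0}$ of $\{U=t_0\}$ lies on the boundary of a set $\tilde E_{X_0}$ that minimises $\mathcal J_{U,\bar\nu}$ in $\tilde{\mathcal K}_{t_0}$. This boundary is $C^{1,\alpha}_\loc$, with normal $\bar\nu$.
\end{enumerate}
Let $Z$ be a closed, vertically invariant set of measure zero that meets each boundary in \textup{(iii)} and \textup{(iv)} in Hausdorff dimension at most $n-6$. We speak of a weak solution with singular set $Z$ if the continuity of $\bar\nu$, and the assertions on the regularity and normals of the boundaries, are required only outside $Z$.
\end{Definition}

\textbf{Almost minimal boundaries.} For the rest of this section we work on an $m$-dimensional $C^{1,1}$ manifold with a locally Lipschitz metric. We write $\mu_E$ for the perimeter measure of $E$, $\nu_E$ for its outer normal, and $\partial E$ for the support of $\mu_E$. We call $E$ \emph{$\Lambda$-minimising} in an open set if
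\[
\mu_E(A)\leq\mu_F(A)+\Lambda|E\Delta F|
\]
whenever $E\Delta F$ lies in a compact subset $A$ of that open set. The following is the standard regularity theory; see \cite{T} and \cite[Part III]{Ma} for the Euclidean metric, and \cite{Si} for H\"older continuous metrics.

\begin{REG}\label{reg}
There is $\alpha\in(0,1)$ such that the following hold for $\Lambda$-minimising sets in a coordinate ball.
\begin{enumerate}
\item[(a)] For $X\in\partial E$ and $\tau<\tau_0$ we have $\mu_E(B_\tau(X))\geq c\tau^{m-1}$. The constants $c,\tau_0>0$ are independent of $E$ and locally uniform in $X$.
\item[(b)] Let $X\in\partial E$, with the metric Euclidean at $X$. As $\tau\to0$ along any sequence, the sets $(E-X)/\tau$ subconverge in $L^1_\loc$ to a perimeter minimising cone with nonempty boundary. Call $X$ regular if some such tangent cone is a half-space, and singular otherwise. The singular points form a closed set of Hausdorff dimension at most $m-8$, which is empty if $m\leq7$.
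\item[(c)] Let $E_i\to E$ in $L^1_\loc$ and let $X\in\partial E$ be regular. In a fixed neighbourhood of $X$, the set $E$ and the sets $E_i$ for large $i$ are subgraphs, over a fixed hyperplane, of functions with uniformly bounded $C^{1,\alpha}$ norms.
\end{enumerate}
\end{REG}

\textbf{Calibrations.} Call a measurable vector field $N$ \emph{admissible} if $|N|\leq1$ and $\dv N\in L^\infty_\loc$. For such $N$, every set $F$ of locally finite perimeter satisfies
\begin{equation}\label{cal}
\int_F\dv(\phi N)\leq\int\phi\,d\mu_F\qquad\text{for all }0\leq\phi\in C^1_c .
\end{equation}
Indeed $\int f\dv(\phi N)\leq\int\phi|\nabla f|$ for Lipschitz $f$, and $\chi_F$ is a strict limit of such functions. We say that $N$ \emph{calibrates} $F$ if equality holds in \eqref{cal} for all $\phi$.

Suppose that $N$ calibrates $E$ and that $E\Delta F$ lies in a compact set $A$. Choose $\phi=1$ near $A$ and subtract the equality for $E$ from \eqref{cal}. This gives
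\begin{equation}\label{min}
\mu_E(A)-\int_{E\cap A}\dv N\leq\mu_F(A)-\int_{F\cap A}\dv N .
\end{equation}
In particular $E$ is $\Lambda$-minimising wherever $|\dv N|\leq\Lambda$.

\begin{COMP}\label{comp}
Let $N_i$ be admissible fields, defined on an exhaustion of the manifold, with locally uniformly bounded divergence. Suppose that $N_i\to N$ weakly-$*$ and that $N_i$ calibrates $E_i$. Then $N$ is admissible, and a subsequence of the $E_i$ converges in $L^1_\loc$ to a set $E$ calibrated by $N$. If $X_i\in\partial E_i$ and $X_i\to X$, then $X\in\partial E$.
\end{COMP}
\begin{proof}
Locally, $\dv N_i\to\dv N$ weakly-$*$, so $N$ is admissible. Equality in \eqref{cal} bounds the perimeters of the $E_i$ locally, so a subsequence converges to a set $E$. By lower semicontinuity and \eqref{cal},
\[
\int\phi\,d\mu_E\leq\lim\int\phi\,d\mu_{E_i}=\lim\int_{E_i}\dv(\phi N_i)=\int_E\dv(\phi N)\leq\int\phi\,d\mu_E .
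\]
So $N$ calibrates $E$, and $\mu_{E_i}\to\mu_E$ weakly. The last claim now follows from Regularity Theorem \ref{reg}(a).
\end{proof}

\begin{Lemma}\label{lebesgue}
If $N$ calibrates $E$ and $X\in\partial E$ is a Lebesgue point of $N$, then $X$ is regular and $\nu_E(X)=N(X)$.
\end{Lemma}
\begin{proof}
Let $\mathcal C$ be a tangent cone at $X$, and let $e=N(X)$. Rescale the equality in \eqref{cal} about $X$. The rescaled fields converge to $e$ in $L^1_\loc$ and their divergences tend to zero, so
\[
\int\phi\,d\mu_{\mathcal C}\leq\int_{\mathcal C}e\cdot D\phi=\int\phi\,(e\cdot\nu_{\mathcal C})\,d\mu_{\mathcal C}\qquad\text{for all }0\leq\phi\in C^1_c .
\]
Since $|e|\leq1$, this forces $\nu_{\mathcal C}=e$ at $\mu_{\mathcal C}$-almost every point. Hence $\mathcal C$ is the half-space with outer normal $e$.
\end{proof}

\section{The limit of the normal fields}

We first remove the boundary by reflection. Near each point of $\partial E_0$ there are $C^2$ coordinates $(y,s)$ in which $M\setminus E_0=\{s\geq0\}$ and $\partial_s$ is the unit normal along $\{s=0\}$. For smooth $\partial E_0$ these are Fermi coordinates. In general, let $\gamma(y)$ parametrise $\partial E_0$ in a smooth chart, with unit normal $\xi(y)$. For a mollifier $\zeta$, take
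\[
(y,s)\mapsto\gamma(y)+s\int\xi(y+sy')\zeta(y')\,dy'.
\]
This map is $C^2$, because $\xi$ is $C^1$ and one derivative can be moved onto $\zeta$.

Continued by reflection, these coordinates make the double $\hat M$ of $M\setminus E_0$ a $C^{1,1}$ manifold on which $g$ is locally Lipschitz. Extend $u_i$ and $u$ to $\hat M$ as odd functions. Then $u_i$ is $C^1$, since it vanishes on $\partial E_0$. On $\hat M\times\R$, which has dimension $m=n+2$, put
\[
U_i=u_i-\eps_iz,\qquad U=u,\qquad N_i=\frac{\bar\nabla U_i}{|\bar\nabla U_i|}=\Bigl(\nu_i,-\frac{\eps_i}{W_i}\Bigr).
\]
The field $N_i$ is continuous and independent of $z$. By $(*)_\eps$ and Proposition \ref{approx}, $\dv N_i=\dv\nu_i$ is locally bounded, uniformly in $i$, on both sides of $\partial E_0\times\R$. By continuity of $N_i$, the same holds for its distributional divergence. The divergence theorem shows that $N_i$ calibrates each of the $C^1$ domains $\{U_i<t\}$.

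Pass to a subsequence so that $N_i\to N$ weakly-$*$. We call any subsequential $L^1_\loc$ limit of sets $\{U_i<t_i\}$, $t_i\in\R$, a \emph{limit set}. By Compactness Property \ref{comp}, $N$ calibrates every limit set.

Let $\beta=\alpha/(1+\alpha)$, with $\alpha$ from Regularity Theorem \ref{reg}. Let $Z$ be the set of points having no neighbourhood on which $\limsup_i[N_i]_{C^{0,\beta}}<\infty$. It is closed and vertically invariant. By the Arzel\`a--Ascoli theorem, outside $Z$ we have $N_i\to N$ locally uniformly, $|N|=1$ and $N\in C^{0,\beta}_\loc$.

\begin{Proposition}\label{holder}
The set $Z$ has measure zero, and it is empty if $n\leq6$.
\end{Proposition}

The proof consists of two lemmas.

\begin{Lemma}\label{nested}
Every $X\in Z$ is a singular point of some limit set.
\end{Lemma}
\begin{proof}
Work in coordinates near $X$. The field $N_i$ is a fixed Lipschitz function of the base point and of the Euclidean normal $DU_i/|DU_i|$. So along a subsequence there are distinct points $Y_i,Y_i'\to X$ whose Euclidean normals $\xi_i,\xi_i'$ satisfy
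\begin{equation}\label{bad}
\theta_i/\ell_i^{\,\beta}\to\infty,\qquad\text{where }\theta_i=|\xi_i-\xi_i'|,\quad\ell_i=|Y_i-Y_i'|.
\end{equation}
After relabelling the two points,
\[
E_i:=\{U_i<U_i(Y_i)\}\ \subset\ E_i':=\{U_i<U_i(Y_i')\}.
\]
By Compactness Property \ref{comp}, these subconverge to limit sets whose boundaries contain $X$. Suppose that $X$ is regular for both. Then Regularity Theorem \ref{reg}(c) gives a constant $C$ such that, for all large $i$ and all $T$ in a fixed small ball,
\begin{align*}
T\cdot\xi_i<-C|T|^{1+\alpha}\ &\Longrightarrow\ Y_i+T\in E_i,\\
T\cdot\xi_i'>C|T|^{1+\alpha}\ &\Longrightarrow\ Y_i'+T\notin E_i'.
\end{align*}
Put $\tau_i=\ell_i^{1/(1+\alpha)}\geq\ell_i$ and $Y=Y_i+\tau_i(\xi_i'-\xi_i)/\theta_i$. Then $Y$ lies within $2\tau_i$ of both $Y_i$ and $Y_i'$, and
\[
(Y-Y_i)\cdot\xi_i=-\tfrac12\tau_i\theta_i,\qquad (Y-Y_i')\cdot\xi_i'\geq\tfrac12\tau_i\theta_i-\ell_i .
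\]
Now $\tau_i^{1+\alpha}=\ell_i$, while $\tau_i\theta_i/\ell_i\to\infty$ by \eqref{bad}. Hence $Y\in E_i\setminus E_i'$ for large $i$, which contradicts $E_i\subset E_i'$.
\end{proof}

\begin{Lemma}\label{graphs}
If $n\leq6$, limit sets have no singular points.
\end{Lemma}
\begin{proof}
For $n\leq5$ we have $m\leq7$, and Regularity Theorem \ref{reg}(b) applies. Let $n=6$, and let $\mathcal C\subset\R^8$ be a tangent cone of a limit set. By (b), $\partial\mathcal C$ has no singular ray, so it is smooth away from the vertex. Its link $S$ is a closed minimal hypersurface of the sphere, and is connected by Frankel's theorem \cite{F}.

Each set $\{U_i<t\}$ contains its upward translates, and so does $\mathcal C$. Therefore $f=\nu_{\mathcal C}\cdot e_z\leq0$. This function is a Jacobi field, homogeneous of degree zero, so $\Delta_Sf+|\mathrm{II}|^2f=0$. Integration over $S$ gives $|\mathrm{II}|^2f\equiv0$. Hence $f$ is harmonic, and thus constant. If $f\neq0$, then $\mathrm{II}\equiv0$. If $f=0$, then $\mathcal C$ is invariant under vertical translations, so its vertex is regular too. In both cases $\mathcal C$ is a half-space.
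\end{proof}

\begin{proof}[Proof of Proposition \ref{holder}]
By Lemmas \ref{nested} and \ref{lebesgue}, $Z$ contains no Lebesgue point of $N$. By Lemmas \ref{nested} and \ref{graphs}, it is empty if $n\leq6$.
\end{proof}

\section{Existence of weak solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u$ from \eqref{limit} on $M\setminus E_0$, and extend it by $-\mathrm{dist}(\cdot,\partial E_0)$ on $E_0$. Let $\bar\nu$ be the restriction of $N$ to $(M\setminus E_0)\times\R$, set equal to $-e_z$ on the null set $Z$. Then conditions (i) and (ii) of Definition \ref{weak} hold, with exponent $\beta$ and singular set $Z$.

\smallskip
\noindent\textit{i) The equation.} Let $\nu$ be the horizontal part of $\bar\nu$. By Proposition \ref{holder}, $\nu_i\to\nu$ almost everywhere, hence in $L^2_\loc$. Also $\nabla u_i\to\nabla u$ weakly in $L^2_\loc$. On $M\setminus\bar E_0$, equation $(*)_\eps$ gives
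\[
\dv\nu_i+P(\nu_i)=\langle\nu_i,\nabla u_i\rangle=W_i-\eps_i^2/W_i\geq|\nabla u_i|-\eps_i .
\]
In the limit, by weak lower semicontinuity, $\dv\nu+P(\nu)=\langle\nu,\nabla u\rangle\geq|\nabla u|$. Since $|\nu|\leq1$, equality holds, so
\[
\dv\bar\nu=|\bar\nabla U|-P(\nu)\qquad\text{in }(M\setminus\bar E_0)\times\R .
\]
Thus \eqref{min} says that every set $E$ calibrated by $N$ minimises $\mathcal J_{U,\bar\nu}$. Outside $Z$ the field $N$ is continuous. There $\partial E$ is a $C^{1,\alpha}$ hypersurface with outer normal $N$, by Lemma \ref{lebesgue} and Regularity Theorem \ref{reg}(c). It remains to see that the sets in (iii) and (iv) are calibrated.

\smallskip
\noindent\textit{ii) The sublevel sets.} We work on $\hat M\times\R$. For all but countably many $s$, the set $\{U=s\}$ has measure zero. Then $\{U_i<s\}\to\{U<s\}$ in $L^1_\loc$, so $N$ calibrates $\{U<s\}$. Letting such $s$ increase to a given $t>0$, Compactness Property \ref{comp} shows that $N$ calibrates $\{U<t\}$.

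Let $X$ be a topological boundary point of $\{U<t\}$. Any ball about $X$ meets both $\{U<s\}$ and $\{U>s\}$ when $s<t$ is close to $t$, so it meets the support of $\mu_{\{U<s\}}$. By the last part of Compactness Property \ref{comp}, $X$ lies in the support of $\mu_{\{U<t\}}$. The two notions of boundary therefore agree.

Finally, $\{U<t\}$ contains the whole mirror half of $\hat M\times\R$. Replacing $E_0\times\R$ by that half turns any competitor for $\tilde E_t$ in $(M\setminus E_0)\times\R$ into a competitor in \eqref{min} with the same perimeter. This proves (iii).

\smallskip
\noindent\textit{iii) The jump regions.} Given $X_0\in\tilde{\mathcal K}_{t_0}$, let $\tilde E_{X_0}$ be a subsequential limit of the sets $\{U_i<U_i(X_0)\}$. By Compactness Property \ref{comp}, it is calibrated by $N$ and $X_0\in\partial\tilde E_{X_0}$. This proves (iv).

\smallskip
For $n\leq6$ we have $Z=\emptyset$, and the proof is complete. For $n\geq7$, the required bound on the dimension of $Z$ in each boundary is Lemma \ref{dim} below.
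\end{proof}

\section{The singular set in higher dimensions}

\begin{Lemma}\label{dim}
If $N$ calibrates $E$, then every point of $Z\cap\partial E$ is singular for $E$. In particular $Z\cap\partial E$ has Hausdorff dimension at most $n-6$.
\end{Lemma}
\begin{proof}
Suppose that $E$ is regular at $X\in Z$, with tangent half-space $\Pi$. By Lemma \ref{nested}, some calibrated set $E'$ is singular at $X$. Let $\mathcal C$ be one of its tangent cones there. From \eqref{cal} and
\[
\mu_{E\cap E'}+\mu_{E\cup E'}\leq\mu_E+\mu_{E'}
\]
we see that $N$ also calibrates $E\cap E'$. So $\mathcal C\cap\Pi$ is either empty or a minimising cone. A nonempty minimising cone contained in a half-space equals that half-space \cite[Theorem 15.5]{G}. Hence $\mathcal C\cap\Pi$ is empty or equal to $\Pi$, which means that $\mathcal C$ or its complement lies in a half-space. The same theorem shows that $\mathcal C$ is a half-space, a contradiction.
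\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
For $n\geq7$ there is a perimeter minimising open cone $\mathcal C\subset\R^{n+1}$ that is smooth away from $0$ and is not a half-space \cite{BDG,L}. By unique continuation, a minimiser that agrees with $\mathcal C$ outside a ball equals $\mathcal C$. So $\mathcal C$ is strictly outward minimising. Choose a smooth bounded open set $E_0\subset\mathcal C\setminus\bar B_1$ that coincides with $\mathcal C$ in $B_3\setminus\bar B_2$.

Suppose that $(U,\bar\nu)$ is a weak solution without singular set. Compare $\tilde E_t=E_t\times\R$ with sets that equal $F\times(0,L)$ for $0<z<L$, and let $L\to\infty$. This shows that $E_t$ minimises $|\partial^*F|-\int_F|\nabla u|$ outside $E_0$. Thus $u$ is a proper weak solution of inverse mean curvature flow. By \cite[Minimizing Hull Property 1.4]{HI}, $G=\{u\leq0\}$ is, up to a null set, the smallest strictly outward minimising set containing $E_0$.

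It follows that $G\subset\mathcal C$, and so $G=\mathcal C$ in $B_3\setminus\bar B_2$. Since $\mathcal C$ is minimising, $G\cup(\mathcal C\cap B_3)$ has no more perimeter than $G$. As $G$ is strictly outward minimising, $G=\mathcal C$ in $B_3$.

In $B_1$ the sets $E_t$ are $\Lambda$-minimising for a fixed $\Lambda$, and they converge to $\mathcal C$ as $t\searrow0$. By Regularity Theorem \ref{reg}(c), their boundaries converge in $C^1$ away from $0$. So the continuous field $\bar\nu$ is normal to $(\partial\mathcal C\cap B_1\setminus\{0\})\times\R$. The normal of a cone is constant along rays. Continuity of $\bar\nu$ over the origin therefore makes $\partial\mathcal C$ a hyperplane, a contradiction.
\end{proof}

\end{document}
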